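# Valuation spaces of any dimension are projective limits of Eggers-Wall complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth formal germ of dimension $n$ and characteristic zero, enlarge a hypersurface by its successive discriminants. To the resulting divisor $D$ we attach an *Eggers-Wall complex*, a finite polyhedron of dimension $n-1$ built from the contacts between roots of Weierstrass polynomials. We embed it in the projectivized space of semivaluations as a deformation retract. Its image and the retraction depend only on $D$, and not on the coordinates. We deduce that the semivaluation space of every germ of characteristic zero, smooth or singular, is the projective limit of its Eggers-Wall complexes. On a smooth germ, the log-discrepancy is the sum of the $n$ exponent functions. For $n=2$ these are results of García Barroso, González Pérez and Popescu-Pampu. In every positive characteristic, the retraction theorem fails for $n=3$.

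## 1. Introduction

Favre and Jonsson [FJ] showed that the real semivaluations centered at a smooth point of a complex surface form, up to scaling, a compact real tree. García Barroso, González Pérez and Popescu-Pampu [GGP] rebuilt this *valuative tree* from Newton-Puiseux series. Fixing a smooth branch $L$, they embedded in it the Eggers-Wall tree $\Theta_L(C)$ of every reduced curve $C$, and they proved that it is the projective limit of those finite trees. Their embedding turns the exponent plus one, the index and the contact complexity into the log-discrepancy, the multiplicity and the self-interaction. It also yields an inversion theorem: the tree does not change when $L$ is replaced by another smooth branch of $C$.

Our purpose is to remove the restriction on the dimension and, for the projective limit theorem, the smoothness hypothesis. The ground field is any field $k$ of characteristic zero.

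The role of the pair $(L,C)$ is played by a *Zariski tower*. This is a sequence of Weierstrass polynomials $f_j\in k[[x_1,\dots,x_{j-1}]][x_j]$, $1\le j\le n$, such that the discriminant of $f_j$ divides a power of $f_1\cdots f_{j-1}$. Every hypersurface lies in the divisor $D=Z(f_1\cdots f_n)$ of such a tower. The *Eggers-Wall complex* $\Theta$ is built one variable at a time: above each semivaluation already constructed, one places the Eggers-Wall tree of the next polynomial. Its projectivization is a finite polyhedron (Theorem 4.5). It carries $n$ exponent functions $\mathbf e_j$, $n$ index functions and $n$ contact complexities.

The construction uses the coordinates at every step, but its result does not. Consider the map sending a semivaluation to its values on the components of $D$. We prove that *every connected component of a fiber of this map has a least element, and these least elements are exactly the points of $\Theta$*. Passing to the least element is a strong deformation retraction (Theorem 6.1). This gives the inversion theorem in all dimensions (Corollary 6.2), and it allows us to compare complexes built in unrelated coordinate systems.

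Our main result follows: *for every germ $X$ of characteristic zero, with arbitrary singularities, the projectivized semivaluation space of $X$ is the projective limit of the Eggers-Wall complexes of $X$, and each of them is a strong deformation retract of it* (Theorem 7.1). The proof does not use resolution of singularities.

The correspondence between functions extends as well. For every semivaluation of a smooth germ and every coordinate system, the log-discrepancy equals $\mathbf e_1+\cdots+\mathbf e_n$. The indices and contact complexities become relative multiplicities and relative self-interactions (Theorem 8.1).

Two further extensions are false. In positive characteristic the retraction need not exist (Proposition 7.2). And in dimension three, unlike in dimension two, these functions do not determine the volume of a valuation, although they bound it (Proposition 8.3 and Example 8.4).

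Other projective limit descriptions are known in higher dimension. Those of Boucksom, Favre and Jonsson [BFJ] and of Jonsson and Mustață [JM] use dual complexes of log resolutions. Hrushovski and Loeser [HL] obtained one for quasi-projective varieties in any characteristic, by model theory. The idea of retracting along successive curve fibrations comes from their work and from that of Berkovich [B]. What is new here is that in characteristic zero the discriminants alone determine such a system. No modification, alteration or auxiliary choice is needed, and the retractions are continuous along $D$ itself.

The closest results to Theorem 6.1 are those of Gubler, Rabinoff and Werner [GRW] on the set of Shilov points of the fibers of a tropicalization. They show that this set need not be closed in general, and that it is a deformation retract for schön subvarieties of a torus over a discretely valued field. Schön open subsets exist in characteristic zero by resolution of singularities [LQ]. As for Eggers-Wall trees, they were extended to quasi-ordinary hypersurfaces in [PP] and to plane curves in positive characteristic in [GGP25].

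The paper is organized as follows. Section 2 fixes the vocabulary. Section 3 treats one variable, and Section 4 constructs the complexes. In Section 5 we build polydiscs on which all the polynomials of a tower split. They give the attaching maps in Section 6 and the projective limit theorem in Section 7. Section 8 deals with the functions.

## 2. Semivaluations and Zariski towers

In this section we introduce the space under study and the divisors which index the projective system.

Except in Proposition 7.2, $k$ has characteristic zero. Set $\mathcal O=k[[x_1,\dots,x_n]]$, with maximal ideal $\mathcal M$, and $S=\operatorname{Spec}\mathcal O$. We write $\mathcal O_j=k[[x_1,\dots,x_j]]$ and $\partial_j=\partial/\partial x_j$. By convention, $0\cdot\infty=0$.

A **semivaluation** of $\mathcal O$ is a map $\nu:\mathcal O\to[0,\infty]$ such that
$$\nu(gh)=\nu(g)+\nu(h),\qquad \nu(g+h)\ge\min(\nu(g),\nu(h)),\qquad \nu(1)=0,\qquad \nu(0)=\infty .$$
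We always require that $\nu(\mathcal M):=\min_j\nu(x_j)>0$. The **support** of $\nu$ is the prime ideal $\nu^{-1}(\infty)$, and $\nu$ is a **valuation** if its support is zero.

The set $\mathcal V$ of semivaluations carries the pointwise order and the topology of pointwise convergence. If $\mathcal W\subset\mathcal V$ is stable under scaling, $\mathbb P(\mathcal W)$ denotes the quotient of $\{\nu\in\mathcal W:\nu(\mathcal M)<\infty\}$ by $\mathbb R_{>0}$. For any $\mathcal M$-primary ideal $(g_1,\dots,g_r)$, the space $\mathbb P(\mathcal V)$ is homeomorphic to the slice $\{\min_i\nu(g_i)=1\}$. It is compact, by Tychonoff's theorem.

A **valued field** is an extension of $k$ with a real valuation $v$ which is trivial on $k$. Its residue characteristic is therefore zero. We call it **large** if it is algebraically closed and spherically complete, with value group $\mathbb R$. We use two standard facts: every valued field embeds in a large one, and two valued extensions of a valued field embed over it in a common one. The letter $\Omega$ always denotes a large field, and $\Omega^\circ$ its valuation ring.

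A **point over $\nu$** is a tuple $a\in\Omega^n$ with $v(a_j)>0$ and $\nu(g)=v(g(a))$ for all $g\in\mathcal O$. Giving such a point amounts to embedding in $\Omega$ the completed fraction field $\mathcal H(\nu)$ of $\mathcal O/\nu^{-1}(\infty)$.

**Definition 2.1.** A **Zariski tower** in the coordinates $(x_1,\dots,x_n)$ is a sequence $f=(f_1,\dots,f_n)$, where $f_j\in\mathcal O_{j-1}[x_j]$ is a Weierstrass polynomial of degree $d_j\ge1$ whose discriminant divides a power of $f_1\cdots f_{j-1}$ in $\mathcal O_{j-1}$. A **Zariski divisor** is a divisor $Z(f_1\cdots f_n)$, for some tower in some coordinate system.

Necessarily $f_1=x_1$. Such systems of polynomials come from Zariski's theory of equisingularity (see [Pa]). For $n=2$, the Zariski divisors are the reduced curves having at least two branches, one of which is smooth.

**Lemma 2.2.** *For every nonzero $g\in\mathcal O$, the hypersurface $Z(g)$ is contained in a Zariski divisor. In particular, Zariski divisors form a directed set under inclusion.*

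*Proof.* After a linear change of coordinates, $g(0,\dots,0,x_n)\ne0$. Let $f_n$ be the reduced Weierstrass polynomial defining $Z(x_ng)$. Its discriminant is a nonzero element of $\mathcal O_{n-1}$. Apply induction on $n$ to it, changing only $x_1,\dots,x_{n-1}$. ∎

## 3. Eggers-Wall trees over a valued field

In this section we collect the facts needed about one variable. They belong to the standard theory of the Berkovich disc, and we include their short proofs.

Let $K$ be a complete valued field, possibly trivially valued. Its absolute Galois group acts by isometries on $\overline K$. Let $\mathcal V(K)$ be the set of semivaluations $\mu:K[y]\to\mathbb R\cup\{\infty\}$ which extend $v$ and satisfy $\mu(y)>0$. Each one is **represented** by some $b\in\Omega\supset\overline K$, meaning that $\mu(g)=v(g(b))$.

For $g\in K[y]$ nonconstant, set $\epsilon_g(\mu)=\max_{g(\eta)=0}v(b-\eta)$. This is $\infty$ if $\mu(g)=\infty$. Otherwise, the Newton polygon of $g(b+y)$ gives
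$$\epsilon_g(\mu)=\max_{1\le m\le\deg g}\frac{\mu(g)-\mu(g^{(m)})}{m}.\tag{3.1}$$
So $\epsilon_g(\mu)$ does not depend on $b$. Letting $g$ run through the monic nonconstant polynomials, we define the **exponent** and the **self-interaction** of $\mu$ by
$$\mathbf e(\mu)=\sup_g\epsilon_g(\mu)=\sup_{\eta\in\overline K}v(b-\eta),\qquad \mathbf s(\mu)=\sup_g\frac{\mu(g)}{\deg g}.$$
Then $0<\mathbf s\le\mathbf e$. The **multiplicity** $\mathbf m(\mu)$ is the least degree of a polynomial achieving $\mathbf s(\mu)$, or $\infty$ if there is none.

**Definition 3.1.** Let $f\in K[y]$ be monic and nonconstant, with roots of positive valuation. Write $B(\xi,\alpha)=\{\eta\in\overline K:v(\eta-\xi)\ge\alpha\}$. The **Eggers-Wall tree** $\Theta_K(f)$ is the set of Galois orbits of the balls $B(\xi,\alpha)$, where $f(\xi)=0$ and $\alpha\in(0,\infty]$. Such an orbit has **exponent** $\alpha$. Its **index** $\mathbf i(\xi,\alpha)$ is the number of balls in it, and its **contact complexity** is
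$$\mathbf c(\xi,\alpha)=\int_0^\alpha\frac{dt}{\mathbf i(\xi,t)}.$$

For $K=\mathbb C((x))$, the index is the least common denominator of the exponents of $\xi$ smaller than $\alpha$. One gets the tree of [GGP], without its root.

To a ball we associate the semivaluation
$$\nu^{\xi,\alpha}\Big(\sum_m g_m(y-\xi)^m\Big)=\min_m\,(v(g_m)+m\alpha)$$
of $\overline K[y]$, which we restrict to $K[y]$.

**Proposition 3.2.**

1. *This construction identifies $\Theta_K(f)$ with $\{\mu\in\mathcal V(K):\epsilon_f(\mu)=\mathbf e(\mu)\}$. It turns the exponent, the index and the contact complexity into $\mathbf e$, $\mathbf m$ and $\mathbf s$.*
2. *Let $b$ represent $\mu$. Then $\mu\in\Theta_K(f)$ if and only if $v(f(b)-c)\le v(f(b))$ for all $c\in\overline K$.*
3. *If $\theta\in\Theta_K(f)$, $\mu\le\theta$ and $\mu(f)=\theta(f)$, then $\mu=\theta$.*
4. *At most $\deg f$ points of $\Theta_K(f)$ take a given value on $f$.*

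*Proof.* • **The identification.** The semivaluation $\nu^{\xi,\alpha}$ has a representative $b$ such that
$$v(b-\eta)=\min(\alpha,v(\xi-\eta))\quad\text{for all }\eta\in\overline K.\tag{3.2}$$
So it depends only on the orbit of the ball, and $\epsilon_f=\mathbf e=\alpha$ at it. Conversely, if $b$ represents $\mu$ and $v(b-\xi)=\mathbf e(\mu)=\alpha$ for a root $\xi$, the ultrametric inequality gives (3.2). If $\nu^{\xi,\alpha}=\nu^{\xi',\alpha}$, compute $\epsilon_g$ in both ways for the minimal polynomial $g$ of $\xi'$. One finds that a conjugate of $\xi'$ lies in $B(\xi,\alpha)$, which proves injectivity.

• **The functions.** It suffices to consider monic irreducible polynomials $g$ with roots of positive valuation. Let $p(t)$ be the proportion of the roots of $g$ lying in $B(\xi,t)$. It equals $0$ or $1/\mathbf i(\xi,t)$. By (3.2),
$$\frac{\nu^{\xi,\alpha}(g)}{\deg g}=\int_0^\alpha p(t)\,dt\le\mathbf c(\xi,\alpha).$$
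Equality holds exactly when $g$ has a root in $B(\xi,\alpha)$, and then $\deg g\ge\mathbf i(\xi,\alpha)$. The average of the conjugates of $\xi$ lying in this ball also lies in it, as the residue characteristic is zero. This average is fixed by the stabilizer of the ball, so its degree is at most $\mathbf i(\xi,\alpha)$. Hence $\mathbf s=\mathbf c$ and $\mathbf m=\mathbf i$.

• **Proof of (2).** If $\mu\in\Theta_K(f)$, then $b$ satisfies (3.2) for some root $\xi$. Expanding $f-c$ in powers of $y-\xi$ gives $v(f(b)-c)=\min(v(c),v(f(b)))$. If $\mu\notin\Theta_K(f)$, some $\eta\in\overline K$ is strictly closer to $b$ than every root $\xi$. Each quotient $(\eta-\xi)/(b-\xi)$ then has residue $1$, so $v(f(b)-f(\eta))>v(f(b))$.

• **Proof of (3) and (4).** For any nonzero polynomial $g$ vanishing at $\xi$, the function $\beta\mapsto\nu^{\xi,\beta}(g)$ is strictly increasing. This gives (4).

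For (3), write $\theta=\nu^{\xi,\alpha}$, let $g$ be the minimal polynomial of $\xi$ and let $b$ represent $\mu$. If $\alpha=\infty$, then $\mu$ is infinite on an irreducible factor of $f$. So is $\theta$, hence this factor is $g$ and $\mu=\theta$. If $\alpha<\infty$, then $\mu$ and $\theta$ agree on each factor of $f$, in particular on $g$. Replace $\xi$ by its conjugate closest to $b$ and set $\beta=v(b-\xi)$. Then $\mu(g)=\nu^{\xi,\beta}(g)$, so $\beta=\alpha$. Therefore $v(b-\eta)\ge\min(\alpha,v(\xi-\eta))$ for all $\eta$, that is, $\mu\ge\theta$. ∎

## 4. Eggers-Wall complexes

In this section we define the complex of a Zariski tower (Definition 4.1) and we prove that it is a finite polyhedron (Theorem 4.5).

Fix the coordinates. For $\nu\in\mathcal V$, let $\nu_j$ be its restriction to $\mathcal O_j$ and let $K_j=\mathcal H(\nu_j)$. If $a$ is a point over $\nu$, then $a_j$ represents an element $\nu^{(j)}$ of $\mathcal V(K_{j-1})$. This identifies the semivaluations of $\mathcal O_j$ extending $\nu_{j-1}$ with $\mathcal V(K_{j-1})$. The identification respects the orders, as one sees by truncating series, clearing denominators and approximating coefficients. We set
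$$\mathbf e_j(\nu)=\mathbf e(\nu^{(j)}),\qquad\mathbf m_j(\nu)=\mathbf m(\nu^{(j)}),\qquad\mathbf s_j(\nu)=\mathbf s(\nu^{(j)}).$$
Given a tower $f$, we also set $\epsilon_j(\nu)=\epsilon_{f_j}(\nu^{(j)})\le\mathbf e_j(\nu)$.

**Definition 4.1.** Let $f$ be a Zariski tower. Let $\Theta_0$ consist of the trivial valuation of $k$, and define
$$\Theta_j=\bigsqcup_{\theta\in\Theta_{j-1}}\Theta_{\mathcal H(\theta)}(f_j).$$
By Proposition 3.2, this set embeds in the semivaluation space of $\mathcal O_j$. The **Eggers-Wall complex** of $f$ is $\Theta(f)=\Theta_n\subset\mathcal V$. The $j$-th step of the construction endows it with an **exponent** $\mathbf e_j$, an **index** $\mathbf i_j$ and a **contact complexity** $\mathbf c_j$.

Thus $\nu\in\Theta(f)$ if and only if $\epsilon_j(\nu)=\mathbf e_j(\nu)$ for all $j$.

**Example 4.2.**

(a) For $n=2$ and $k=\mathbb C$, the space $\mathbb P(\Theta(f))$ is the tree $\Theta_L(C)$ of [GGP], with $L=Z(x_1)$ and $C=Z(x_1f_2)$. Its root is the point where $\mathbf e_1=\infty$.

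(b) If $f_j=x_j$ for $j<n$, then $f_n$ is quasi-ordinary and $\Theta_{n-1}$ is the cone of monomial semivaluations. The complex is a family of trees over this cone.

(c) Let $n=3$ and $f_3=x_3^2-f_2$. Above $\theta\in\Theta_2$ with $\theta(f_2)<\infty$ there is a trunk of index $1$, ending at the exponent $\theta(f_2)/2$. It continues with two edges of index $1$ if $f_2$ is a square in $\mathcal H(\theta)$, and with one edge of index $2$ otherwise.

The ideal $(f_1,\dots,f_n)$ is $\mathcal M$-primary, so $\mathcal O$ is finite over the power series ring $k[[f_1,\dots,f_n]]$. Define
$$\tau:\mathcal V\to(0,\infty]^n,\qquad\tau(\nu)=(\nu(f_1),\dots,\nu(f_n)).$$

**Lemma 4.3.**

1. *If $\theta\in\Theta(f)$, $\mu\in\mathcal V$, $\mu\le\theta$ and $\tau(\mu)=\tau(\theta)$, then $\mu=\theta$.*
2. *Each fiber of $\tau$ contains at most $d_1\cdots d_n$ points of $\Theta(f)$.*
3. *$\Theta(f)$ consists of the semivaluations whose restriction to $k[[f_1,\dots,f_n]]$ is monomial. In particular, it is closed and stable under scaling.*

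*Proof.* Statements (1) and (2) follow by induction from Proposition 3.2 (3) and (4).

For (3), let $a$ be a point over $\nu$. The field $K_{j-1}$ is finite over the closure of $k(f_1(a),\dots,f_{j-1}(a))$, so both have the same algebraic closure in $\Omega$. By Proposition 3.2 (2), $\nu\in\Theta(f)$ if and only if the point $(f_1(a),\dots,f_n(a))$ lies over the complex of the tower formed by the coordinates themselves. That complex is the set of monomial semivaluations. ∎

Preimages of monomial skeleta are known to be piecewise linear in great generality [D]. As we need the faces at infinity, we give a direct proof. It rests on the use of the Newton fan of a discriminant, an idea taken from [GP].

**Lemma 4.4.** *Let $A=k[[z_1,\dots,z_m]]$ and let $M$ be a finite extension of $\operatorname{Frac}A$. There is a finite partition of $(0,\infty)^m$ into relatively open rational polyhedral cones $\sigma$ with the following property. For each $\sigma$ there are a field $F\supset\operatorname{Frac}A$, a finite Galois extension $F'/F$ containing $M$, and Galois invariant valuations $(v_\omega)_{\omega\in\sigma}$ of $F'$ such that:*

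- *$v_\omega$ restricts on $A$ to the monomial valuation $\nu_\omega$ of weights $\omega$;*
- *$\operatorname{Frac}A$ is dense in $F$ for $v_\omega$;*
- *for $h\in F'\setminus\{0\}$, the function $\omega\mapsto v_\omega(h)$ is continuous and rational piecewise linear.*

*Proof.* Choose a primitive element of $M$ whose minimal polynomial $P\in A[y]$ is a Weierstrass polynomial, with discriminant $\Delta$. Take a regular fan subdividing $[0,\infty)^m$ on whose cones $\omega\mapsto\nu_\omega(\Delta)$ is linear. The sets $\sigma$ are the relative interiors of its cones which lie in $(0,\infty)^m$.

Complete the $r$ primitive generators of such a cone to a basis of $\mathbb Z^m$. Let $u_1,\dots,u_r,t_1,\dots,t_{m-r}$ be the dual Laurent monomials, and set $\kappa=k(t)$. Each $z_i$ is a Laurent monomial in $t$ times a nonconstant monomial in $u$. So $A\subset\kappa[[u]]$, and in this ring $\Delta$ is a monomial times a unit.

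By the Abhyankar-Jung theorem, a Weierstrass polynomial with such a discriminant has its roots in $\kappa'[[u^{1/N}]]$, for some $N$ and some finite extension $\kappa'/\kappa$ [PR, Theorem 1.3 and Proposition 5.1]. We may assume that $\kappa'/\kappa$ is Galois and contains the $N$-th roots of unity. Take $F=\operatorname{Frac}\kappa[[u]]$ and $F'=\operatorname{Frac}\kappa'[[u^{1/N}]]$, and let $v_\omega$ be the order for the weights $\nu_\omega(u_i)>0$. The density holds because $\kappa[u]\subset\operatorname{Frac}A$. The order of a series is the minimum of finitely many linear forms in $\omega$. ∎

**Theorem 4.5.** *The complex $\Theta(f)$ is a finite disjoint union of **cells**. Each cell is mapped homeomorphically by $\tau$ onto a relatively open rational polyhedral cone in a face $(0,\infty)^J\times\{\infty\}^{J^c}$, where $J\subset\{1,\dots,n\}$. On each cell:*

- *the support is constant;*
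- *each function $\mathbf e_j$, $\mathbf c_j$ is either identically infinite or rational piecewise linear;*
- *each function $\mathbf i_j$ is piecewise constant.*

*The space $\mathbb P(\Theta(f))$ is a finite simplicial complex of dimension $n-1$, in which the projectivized cells are unions of open simplices.*

*Proof.* • **The cells.** The empty set $J$ gives a single point. For $J\neq\emptyset$, set $A=k[[f_j:j\in J]]$ and $B=\mathcal O/(f_j:j\notin J)$, a finite $A$-algebra. Apply Lemma 4.4 to a field $M$ containing the images of all $A$-homomorphisms from $B$ to an algebraic closure of $\operatorname{Frac}A$.

Let $G=\operatorname{Gal}(F'/F)$ and $\omega\in\sigma$. The completion of $F$ is $\mathcal H(\nu_\omega)$. Since $v_\omega$ is invariant, the completion of $F'$ is Galois over it, with the same group $G$. So the extensions of $\nu_\omega$ to $B$ correspond bijectively to the $G$-orbits of $A$-homomorphisms $\rho:B\to F'$. These orbits do not depend on $\omega$. By Lemma 4.3 (3), the part of $\Theta(f)$ above $\sigma$ is the disjoint union of the images of the continuous sections $\omega\mapsto v_\omega\circ\rho$. These are the cells. The support is determined by $\ker\rho$, and the assertion on $\mathbf e_j=\epsilon_j$ follows from (3.1).

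• **Indices and contact complexities.** If $\mathbf e_1=\dots=\mathbf e_{j-1}=\infty$, then $\mathbf i_j=1$ and $\mathbf c_j=\mathbf e_j$. Otherwise, perform the previous construction for $(f_1,\dots,f_{j-1})$, enlarging $M$ so that every $\rho(f_j)$ splits in it. On the cell of $\rho$, the Galois group of $K_{j-1}$ acts on the roots $\xi$ through the stabilizer of $\rho$ in $G$, which does not depend on $\omega$.

Subdivide the cells of $\Theta(f)$ into cones, each projecting into one such cell, on which $\mathbf e_j$ and the $v_\omega(\xi-\xi')$ are linear or infinite and keep the same order relations. On such a cone, any two of the continuous maps $\omega\mapsto\nu^{\xi,\mathbf e_j}$ agree everywhere or nowhere. By connectedness, one root $\xi$ describes the $j$-th step on the whole cone. So $\mathbf i_j$ is constant there, and $\mathbf c_j$ is linear or infinite.

• **The triangulation.** Identify $\mathbb P(\Theta(f))$ with the compact part of $\Theta(f)$ above $\Pi=\{\min_j\omega_j=1\}$. In the coordinates $1/\omega_j$, the set $\Pi$ is compact and semialgebraic of dimension $n-1$, and the cones partition it semialgebraically. Triangulate it compatibly with this partition [BCR, Theorem 9.2.1]. Above each open simplex we have finitely many disjoint continuous sections, and at least one.

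Each section extends continuously to the closed simplex. Indeed, its set of cluster values at a boundary point is a decreasing intersection of nonempty compact connected sets. It is therefore connected, and it lies in a finite fiber, so it is one point. By connectedness, the restriction of the extension to an open face is one of the sections above that face. Thus $\mathbb P(\Theta(f))$ is made of finitely many embedded simplices glued along faces. Its barycentric subdivision is a simplicial complex. ∎

## 5. Polydiscs adapted to a tower

In this section we construct, through a point over any semivaluation, an open polydisc on which the roots of the $f_j$ are analytic and keep constant mutual distances (Proposition 5.6). This is where the condition on discriminants is used.

Set $R_j=\Omega^\circ[[T_1,\dots,T_j]]$ and $R=R_n$. For $h=\sum h_\beta T^\beta\in R$ and $t\in[0,\infty]$, let
$$w_t(h)=\inf_\beta\,(v(h_\beta)+t|\beta|).$$
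For $0<t<\infty$ this is a Gauss valuation. So $w:=w_0=\lim_{t\to0}w_t$ is a valuation too, and $R$ is complete for it. One has $w\le w_t\le w_\infty$ and $w_\infty(h)=v(h(0))$.

We say that $h$ is **level** if $w(h)=v(h(0))$. Equivalently, $h=h(0)(1+h')$ with $h'\in(T)R$. All the $w_t$ agree on a level series. Zero and the units are level, and so are products of level series. If a nonzero product is level, so are its factors.

A derivation $\delta:K\to\Omega$ of a subfield $K\subset\Omega$ is **bounded** if $v(\delta c)\ge v(c)$ for all $c\in K$. This inequality is stable under products and quotients of elements $c$.

**Lemma 5.1.** *The unique extension of a bounded derivation of $K$ to the algebraic closure of $K$ in $\Omega$ is bounded.*

*Proof.* Extending $\delta$ by continuity, we may assume that $K$ is complete. Let $K''/K$ be finite. As the residue characteristic is zero, its degree is the product of its residue degree and of its ramification index $e$ (Ostrowski's lemma).

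Its maximal unramified subextension is $K'=K(\zeta)$, where $\zeta$ is a unit and a root of a monic polynomial $Q\in K^\circ[y]$ with irreducible reduction. Differentiating $Q(\zeta)=0$ gives $v(\delta\zeta)\ge0$, since $Q'(\zeta)$ is a unit. By Hensel's lemma, one may choose $\rho_1,\dots,\rho_e\in K''$ whose values represent the classes modulo $v(K^*)$, with $\rho_i^e\in K'$.

The powers $\zeta^l$, $l<\deg Q$, form an orthogonal basis of $K'/K$: the value of a linear combination is the least value of its terms. So $\delta$ is bounded on $K'$. Then $v(\delta\rho_i)\ge v(\rho_i)$, because $e\,\delta\rho_i/\rho_i=\delta(\rho_i^e)/\rho_i^e$. The $\rho_i$ form an orthogonal basis of $K''/K'$, so $\delta$ is bounded on $K''$. ∎

The proof of the next lemma is Dwork's method of transfer from the generic point (compare [DR]).

**Lemma 5.2.** *A monic polynomial $P\in R_j[y]$ whose discriminant is level and nonzero splits over $R_j$. The differences of its roots are level.*

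*Proof.* Let $A=R_j\otimes_{\Omega^\circ}\Omega$ and $B=A[y]/(P)$. The discriminant is a unit of $A$, so the derivations $\partial/\partial T_l$ extend uniquely to $B$. By Hensel's lemma, $P$ splits over $\Omega[[T_1,\dots,T_j]]$. Let $\xi=\sum\xi_\beta T^\beta$ be one of these formal roots. Fix $\beta$, and let $\chi\in A[Y]$ be the characteristic polynomial of $\partial_T^\beta y/\beta!\in B$.

Embed $(\operatorname{Frac}A,w)$ in a large field. The roots $\eta$ of $P$ in that field satisfy $w(\eta)\ge0$. The $\partial/\partial T_l$ are bounded on $\operatorname{Frac}A$, so Lemma 5.1 gives $w(\partial_T^\beta\eta/\beta!)\ge0$. These elements are the roots of $\chi$, hence $\chi\in R_j[Y]$.

Now $\chi(\partial_T^\beta\xi/\beta!)=0$. Setting $T=0$ shows that $\xi_\beta$ is integral over $\Omega^\circ$. Therefore $\xi\in R_j$. The differences of the roots are level, being factors of the discriminant. ∎

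**Definition 5.3.** Let $f$ be a Zariski tower and $\nu\in\mathcal V$. A **chart over $\nu$** is a tuple $\phi=(\phi_1,\dots,\phi_n)$, with $\phi_j\in R_j$ and $w(\phi_j)>0$, such that $a=\phi(0)$ is a point over $\nu$ and, for every $j$:

- **(C1)** $f_j(\phi_1,\dots,\phi_{j-1},y)=\prod_{i=1}^{d_j}(y-\xi_{ji})$, where $\xi_{ji}\in R_{j-1}$ and all the differences $\xi_{ji}-\xi_{jl}$ are level;
- **(C2)** $\phi_j=\xi_{j1}+\lambda_j(1+T_j)$, where $\lambda_j=a_j-\xi_{j1}(0)$ satisfies $v(\lambda_j)\ge v(a_j-\xi_{ji}(0))$ for all $i$.

In words, the $j$-th coordinate follows the nearest root and keeps its distance from it. Note that $v(\lambda_j)=\epsilon_j(\nu)$. For $g\in\mathcal O$, the series $g(\phi)$ converges in $R$. We denote by $w_t\circ\phi\in\mathcal V$ the semivaluation $g\mapsto w_t(g(\phi))$.

**Lemma 5.4.** *Let $\phi$ be a chart over $\nu$ and let $D=Z(f_1\cdots f_n)$.*

1. *Each $\phi_j-\xi_{ji}$ is level. So is $g(\phi)$, whenever $Z(g)\subset D$.*
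2. *One has $w(\phi_j)\ge\nu(\mathcal M)/(d_1\cdots d_j)$.*
3. *One has $w\circ\phi\in\Theta(f)$ and $\mathbf e_j(w\circ\phi)=\epsilon_j(\nu)$.*

*Proof.* (1) Write $\phi_j-\xi_{ji}=(\xi_{j1}-\xi_{ji})+\lambda_j(1+T_j)$. By (C1), its value under $w$ is at least $\min(v(\xi_{j1}(0)-\xi_{ji}(0)),v(\lambda_j))$. By (C2), this minimum equals $v(a_j-\xi_{ji}(0))$. This proves the first claim. If $Z(g)\subset D$, then $g$ is a unit times a product of monic factors of the $f_j$. As $R$ is a domain, $g(\phi)$ is a unit times a product of series $\phi_j-\xi_{ji}$.

(2) Since $f_j$ is a Weierstrass polynomial, $w(\xi_{j1})\ge\min_{l<j}w(\phi_l)/d_j$. Moreover $w(\phi_j)\ge\min(w(\xi_{j1}),v(a_j))$. Conclude by induction.

(3) For $g\in\mathcal O_{j-1}[x_j]$, write $g(\phi_1,\dots,\phi_{j-1},y)=\sum g_m(y-\xi_{j1})^m$ with $g_m\in R_{j-1}$. The translation $T_j\mapsto1+T_j$ preserves $w$ on $R_{j-1}[T_j]$. So
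$$w(g(\phi))=\min_m\,(w(g_m)+m\,v(\lambda_j)).$$
This says that $(w\circ\phi)^{(j)}=\nu^{\xi_{j1},v(\lambda_j)}$, and $\xi_{j1}$ is a root of $f_j$. ∎

The next lemma will give both the existence of charts along $D$ and the continuity of the retraction.

**Lemma 5.5.** *Let $(\nu_\iota)$ converge to $\nu$ in $\mathcal V$ along an ultrafilter, and let $\phi^\iota$ be a chart over $\nu_\iota$. There is a chart $\phi$ over $\nu$ such that, for all $g\in\mathcal O$ and $\beta\in\mathbb N^n$, the coefficients of $T^\beta$ satisfy*
$$v(g(\phi)_\beta)=\lim v(g(\phi^\iota)_\beta).$$

*Proof.* Let $\Omega_\iota$ be the field of $\phi^\iota$. Consider the ring of families $(c_\iota)\in\prod\Omega_\iota$ with $\lim v(c_\iota)>-\infty$, modulo the ideal of those with $\lim v(c_\iota)=\infty$. The quotient is a field, valued by $\lim v$. Embed it in a large field $\Omega$. Acting on coefficients, we get a homomorphism of $k$-algebras
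$$\Lambda:\prod_\iota\Omega_\iota^\circ[[T]]\to\Omega^\circ[[T]].$$
It commutes with taking constant terms and satisfies $w(\Lambda(h_\iota))\ge\lim w(h_\iota)$. So it sends families of level series to level series.

Set $\phi=\Lambda(\phi^\iota)$. By Lemma 5.4 (2), there is $c>0$ such that $w(\phi_j^\iota)\ge c$ for all $j$ and almost all $\iota$. Hence $w(\phi_j)\ge c$. The equality $g(\phi)=\Lambda(g(\phi^\iota))$ is clear for polynomials $g$. It extends to $\mathcal O$, because both sides have value at least $Nc$ when $g\in\mathcal M^N$. This gives the stated limits, and in particular $\phi(0)$ lies over $\nu$. Conditions (C1) and (C2) hold with $\xi_{ji}=\Lambda(\xi^\iota_{ji})$. ∎

**Proposition 5.6.** *There is a chart $\phi$ over every $\nu\in\mathcal V$. The semivaluations $w_t\circ\phi$ do not depend on its choice.*

*Proof.* • **Existence when $\nu(f_1\cdots f_n)<\infty$.** Let $a$ be a point over $\nu$, and assume that $\phi_1,\dots,\phi_{j-1}$ are constructed. By Lemma 5.4 (1) for the tower $(f_1,\dots,f_{j-1})$, the discriminant of $f_j(\phi_1,\dots,\phi_{j-1},y)$ is level. Its constant term is nonzero. Lemma 5.2 gives (C1). Number the roots so that $\xi_{j1}(0)$ is closest to $a_j$, and define $\phi_j$ by (C2). The estimate of Lemma 5.4 (2) shows that $w(\phi_j)>0$.

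• **Existence in general.** Perturbing the coordinates of $a$ one after the other, we get a sequence $a^\iota\to a$ in $\Omega^n$ on which no $f_j$ vanishes. The corresponding semivaluations converge to $\nu$. Apply the first case and Lemma 5.5.

• **Independence.** Let $\phi$ and $\psi$ be two charts over $\nu$. Embedding their fields in a common one over $\mathcal H(\nu)$, we may assume that $\phi(0)=\psi(0)$. We construct $\chi_j\in(T_1,\dots,T_j)R_j$ such that $\psi=\phi\circ\chi$.

Assume that $\chi_1,\dots,\chi_{j-1}$ are constructed. The roots of $f_j(\psi_1,\dots,\psi_{j-1},y)$ are then the series $\xi_{ji}\circ\chi$, where the $\xi_{ji}$ are attached to $\phi$. By Lemma 5.4 (1) applied to $\psi$, the series $\psi_j-\xi_{j1}\circ\chi$ is level. Its constant term is $\lambda_j$. So it has the form $\lambda_j(1+\chi_j)$, which completes the induction.

Substituting $\chi$ for $T$ cannot decrease $w_t$. Hence $w_t\circ\psi\ge w_t\circ\phi$, and equality holds by symmetry. ∎

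## 6. Attaching maps and an inversion theorem

In this section we describe the complex without coordinates and we retract $\mathcal V$ onto it.

For a reduced divisor $D$ with irreducible components $Z(g_1),\dots,Z(g_r)$, set
$$\operatorname{trop}_D(\nu)=(\nu(g_1),\dots,\nu(g_r)).$$
A **$D$-class** is a connected component of a fiber of $\operatorname{trop}_D:\mathcal V\to(0,\infty]^r$.

**Theorem 6.1.** *Let $f$ be a Zariski tower and $D$ its divisor.*

1. *Every $D$-class has a least element. These least elements are exactly the points of $\Theta(f)$.*
2. *Let $\pi_D(\nu)$ be the least element of the class of $\nu$. There is a continuous map $H:\mathcal V\times[0,\infty]\to\mathcal V$ with $H(\nu,\infty)=\nu$ and $H(\nu,0)=\pi_D(\nu)$. Each map $H(\cdot,t)$ preserves $\operatorname{trop}_D$ and fixes $\Theta(f)$ pointwise.*
3. *One has $\mathbf e_j(\pi_D(\nu))=\epsilon_j(\nu)$ for all $j$.*

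*Proof.* Set $H(\nu,t)=w_t\circ\phi$, for any chart $\phi$ over $\nu$. Then $H(\nu,t)\le H(\nu,\infty)=\nu$. By Lemma 5.4, $H(\cdot,t)$ preserves $\operatorname{trop}_D$, hence also $\tau$, and $H(\nu,0)$ is a point of $\Theta(f)$ with exponents $\epsilon_j(\nu)$. By Lemma 4.3 (1), $H(\theta,t)=\theta$ for $\theta\in\Theta(f)$.

• **The map $H$ is continuous.** Let $(\nu_\iota,t_\iota)\to(\nu,t)$ along an ultrafilter. Choose charts $\phi^\iota$, and take $\phi$ as in Lemma 5.5. Let $\mu$ be the pointwise limit of the $H(\nu_\iota,t_\iota)$. It belongs to $\mathcal V$ by Lemma 5.4 (2). For $g\in\mathcal O$,
$$\mu(g)=\lim_\iota\inf_\beta\big(v(g(\phi^\iota)_\beta)+t_\iota|\beta|\big)\le\inf_\beta\big(v(g(\phi)_\beta)+t|\beta|\big)=H(\nu,t)(g).$$
If $t>0$, the terms with large $|\beta|$ are large uniformly for almost all $\iota$, so equality holds. If $t=0$, we have $\mu\le H(\nu,0)\in\Theta(f)$ and
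$$\tau(\mu)=\lim\tau(\nu_\iota)=\tau(\nu)=\tau(H(\nu,0)).$$
Lemma 4.3 (1) then gives $\mu=H(\nu,0)$.

• **The point $H(\nu,0)$ is the least element of the class of $\nu$.** The image of a class under $H(\cdot,0)$ is connected, and it is finite by Lemma 4.3 (2). So it is a single point $\theta$. For every $\nu$ in the class, $\theta\le\nu$, and the path $H(\nu,\cdot)$ joins $\theta$ to $\nu$ inside a fiber of $\operatorname{trop}_D$. Hence $\theta$ belongs to the class and is its least element. Every point of $\Theta(f)$ arises in this way, being fixed by $H(\cdot,0)$. ∎

We call $\pi_D$ the **attaching map** of $D$. It commutes with scaling, since scaling permutes the classes and preserves the order. For $n=2$ it induces the attaching map of [GGP] onto $\Theta_L(C)$.

**Corollary 6.2 (Inversion theorem).** *The subset $\Theta(f)\subset\mathcal V$ and its attaching map depend only on the divisor $D$, so that we may write $\Theta(D)$. Let $D\subset D'$ be Zariski divisors, possibly for different coordinate systems. Then*
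$$\Theta(D)\subset\Theta(D')\qquad\text{and}\qquad\pi_D\circ\pi_{D'}=\pi_D.$$

*Proof.* The $D$-classes are defined without coordinates. Every $D'$-class lies in a $D$-class, which gives the equality. The least element of a $D$-class is also the least element of its $D'$-class, which gives the inclusion. ∎

## 7. The projective limit theorem

In this section we prove the statement of the title, and we show that the hypothesis on the characteristic cannot be dropped.

Let $X=\operatorname{Spec}(\mathcal O/I)$ be any germ of positive dimension. Its semivaluation space is the closed subset $\mathcal V_X\subset\mathcal V$ of semivaluations whose support contains $I$. By Cohen's structure theorem, this covers the centered semivaluations of every noetherian local ring containing $\mathbb Q$, since they extend uniquely to its completion.

A Zariski divisor $D$ is **adapted to $X$** if $I$ is generated by series $g$ with $Z(g)\subset D$. When $X=S$, all Zariski divisors are adapted. By Lemma 2.2, adapted divisors form a directed set, and every hypersurface lies in one of them. The **Eggers-Wall complex of $X$ relative to $D$** is
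$$\Theta_X(D)=\Theta(D)\cap\mathcal V_X.$$

**Theorem 7.1.** *Let $D$ run through the Zariski divisors adapted to $X$.*

1. *Each $\mathbb P(\Theta_X(D))$ is a finite simplicial complex, and $\pi_D$ induces a strong deformation retraction of $\mathbb P(\mathcal V_X)$ onto it.*
2. *The attaching maps make these complexes into a projective system, and they induce a homeomorphism*
$$\mathbb P(\mathcal V_X)\ \xrightarrow{\ \sim\ }\ \varprojlim_D\ \mathbb P(\Theta_X(D)).$$

*Proof.* • **Proof of (1).** The set $\Theta_X(D)$ is closed. It is a union of cells, because the support is constant on each cell. So its projectivization is a subcomplex of the triangulation of Theorem 4.5. The homotopy $H$ preserves the values on a set of generators of $I$, hence it preserves $\mathcal V_X$. It also preserves the slice $\{\min_j\nu(f_j)=1\}\simeq\mathbb P(\mathcal V)$.

• **The map in (2) is well defined and continuous.** This follows from Corollary 6.2 and Theorem 6.1.

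• **It is surjective.** Let $(\theta_D)$ be a compatible family. The sets $\pi_D^{-1}(\theta_D)\subset\mathbb P(\mathcal V_X)$ are nonempty and compact, and they decrease as $D$ grows. So they have a common point.

• **It is injective.** Let $\nu\ne\mu$ in $\mathcal V_X$, with $\nu(\mathcal M)=\mu(\mathcal M)=1$. Choose $g$ with $\nu(g)\ne\mu(g)$, and an adapted divisor $D$ containing $Z(gx_1\cdots x_n)$. The map $\pi_D$ preserves the values on $g$ and on every $x_j$. So $\pi_D(\nu)$ and $\pi_D(\mu)$ both take the value $1$ on $\mathcal M$ and differ on $g$. They are not proportional.

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. ∎

The sets $\Theta(f)$ can be defined in any characteristic. The next example uses an étale cover of the line of the kind studied by Abhyankar.

**Proposition 7.2.** *Let $k$ have characteristic $p>0$ and consider the Zariski tower*
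$$f_1=x_1,\qquad f_2=x_2^{p+1}-x_1,\qquad f_3=x_3^{p+1}-x_2x_3+x_1 .$$
*Some $D$-class has no least element. For $X=Z(f_3)$, there is no continuous retraction of $\mathbb P(\mathcal V_X)$ onto $\mathbb P(\Theta(f)\cap\mathcal V_X)$.*

*Proof.* The $f_j$ are irreducible, and the discriminants of $f_2$ and $f_3$ are $\pm x_1^p$. The surface $X$ is smooth, with coordinates $x_3$ and $u=x_2-x_3^p$. On it, $x_1=x_3u$.

For $t\in[1/p,p]$, let $\mu_t\in\mathcal V_X$ be monomial in $(x_3,u)$, with weights $(t,p+1-t)$. Then $\operatorname{trop}_D(\mu_t)=(p+1,p+1,\infty)$, so this path lies in one class. A least element $\mu$ of the class would satisfy
$$p+1=\mu(x_3)+\mu(u)\le\mu_{1/p}(x_3)+\mu_p(u)=1/p+1,$$
which is absurd.

Both ends of the path restrict on $\mathcal O_2$ to the monomial valuation of weights $(p+1,1)$, because the initial forms of $x_1$ and $x_2$ are algebraically independent. This valuation lies in $\Theta_2$, so both ends lie in $\Theta(f)$. Now every $\theta\in\Theta(f)\cap\mathcal V_X$ satisfies $\theta(x_1)\ge(p+1)\theta(x_2)$. By the Newton polygon of $f_3$, the continuous function $\theta(x_3)/\theta(x_2)$ on $\mathbb P(\Theta(f)\cap\mathcal V_X)$ takes its values in $\{1/p\}\cup[p,\infty]$. The two ends therefore lie in different connected components of this space, although a path joins them in $\mathbb P(\mathcal V_X)$. ∎

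We do not know whether Theorem 7.1 holds in positive characteristic for some smaller cofinal family of Zariski divisors.

## 8. Log-discrepancies, multiplicities and self-interactions

In this section we interpret the functions carried by the complex. The main point is that the exponents add up to the log-discrepancy.

We recall its definition from [JM, Sections 1.3 and 5]. A **log-smooth pair** $(Y,E)$ consists of a proper birational morphism $Y\to S$, with $Y$ regular, and of a reduced simple normal crossings divisor $E$ containing the exceptional locus. Given a hypersurface of $S$, there is such a pair for which $E$ contains its preimage. The **log-discrepancy** of a valuation $\nu$ is
$$\mathbf l(\nu)=\sup_{(Y,E)}\nu(K_{Y/S}+E).$$
If $\nu\in\mathcal V$ has nonzero support, we set $\mathbf l(\nu)=\infty$.

Write $dg=\sum_j\partial_jg\,dx_j$. Let $c$ be the center on $Y$ of a valuation $\nu$, and let $u_1,\dots,u_r$ be equations of the components of $E$ through $c$. By [JM, Section 1.3], there are $u_{r+1},\dots,u_n\in\mathcal O_{Y,c}$ such that $du_1,\dots,du_n$ is a basis of the $\mathcal O_{Y,c}$-module generated by $d\mathcal O_{Y,c}$. Moreover,
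$$dx_1\wedge\dots\wedge dx_n=h\,du_1\wedge\dots\wedge du_n,\tag{8.1}$$
where $h$ is an equation of $K_{Y/S}$. Thus $\nu(K_{Y/S}+E)=\nu(hu_1\cdots u_r)$.

**Theorem 8.1.** *For every $\nu\in\mathcal V$ and every coordinate system,*
$$\mathbf l(\nu)=\mathbf e_1(\nu)+\dots+\mathbf e_n(\nu).$$
*On the Eggers-Wall complex of any tower in these coordinates, one has moreover $\mathbf i_j=\mathbf m_j$ and $\mathbf c_j=\mathbf s_j$ for all $j$.*

*Proof.* The last assertion is Proposition 3.2 (1).

• **The inequality $\mathbf l\le\sum\mathbf e_j$.** We may assume that all the $\mathbf e_j(\nu)$ are finite. Let $a\in\Omega^n$ be a point over $\nu$. Then each $a_l$ is transcendental over $K_{l-1}$.

Every bounded derivation $\delta$ of $K_{l-1}$ extends to a bounded derivation of $K_l$. Indeed, extend it first to $\overline{K_{l-1}}$ by Lemma 5.1. For $\eta\in\overline{K_{l-1}}$, consider the ball
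$$\{\lambda\in\Omega: v(\lambda-\delta\eta)\ge v(a_l-\eta)\}.$$
Any two of these balls meet, because
$$v(\delta\eta-\delta\eta')\ge v(\eta-\eta')\ge\min(v(a_l-\eta),v(a_l-\eta')).$$
By spherical completeness they have a common point $\lambda$. Set $\delta a_l=\lambda$. The required inequality holds for every $a_l-\eta$, hence on all of $\overline{K_{l-1}}(a_l)$. The derivation then extends to $K_l$ by continuity. If $\delta$ is zero on $K_{l-1}$, we may take any $\lambda$ with $v(\lambda)=\mathbf e_l(\nu)$.

In this way we obtain bounded derivations $\delta_1,\dots,\delta_n$ of $K_n$ such that $\delta_j$ vanishes on $K_{j-1}$ and $v(\delta_ja_j)=\mathbf e_j(\nu)$. The matrix $(\delta_ja_l)$ is triangular, and its determinant has value $\sum\mathbf e_j(\nu)$. By continuity,
$$\delta_j(g(a))=\sum_l(\partial_lg)(a)\,\delta_ja_l\qquad\text{for all }g\in\mathcal O.$$
As the matrix is invertible, the support of $\nu$ is stable under every $\partial_l$. Being a proper ideal, it is zero, so $\nu$ is a valuation. For any log-smooth pair, evaluate (8.1) on $(\delta_1,\dots,\delta_n)$:
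$$\sum_j\mathbf e_j(\nu)=\nu(h)+v\big(\det(\delta_j(u_i(a)))\big)\ge\nu(h)+\sum_{i=1}^n\nu(u_i)\ge\nu(K_{Y/S}+E).$$

• **The inequality $\mathbf l\ge\sum\mathbf e_j$.** We may assume that $\nu$ is a valuation. Take $g_j\in\mathcal O_j$ with $\partial_jg_j\ne0$, and a log-smooth pair for which $E$ contains the preimage of $Z(g_1\cdots g_n)$. The form
$$\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_n}{g_n}=\Big(\prod_j\frac{\partial_jg_j}{g_j}\Big)\,dx_1\wedge\dots\wedge dx_n$$
has logarithmic poles along $E$. By (8.1), $hu_1\cdots u_r\prod_j(\partial_jg_j/g_j)$ lies in $\mathcal O_{Y,c}$. Therefore
$$\sum_j\big(\nu(g_j)-\nu(\partial_jg_j)\big)\le\mathbf l(\nu).$$

By continuity of roots, the algebraic closure of $\operatorname{Frac}\mathcal O_{j-1}$ is dense in $\overline{K_{j-1}}$. So $\mathbf e_j(\nu)$ is the supremum of the numbers $\epsilon_g(\nu^{(j)})$, for $g\in\mathcal O_{j-1}[x_j]$ of positive degree. By (3.1), each such number is an average of differences $\nu(\partial_j^mg)-\nu(\partial_j^{m+1}g)$, so it is at most one of them. Taking $g_j$ among the $\partial_j^mg$ and passing to the supremum gives the inequality. ∎

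For $n=2$, $k=\mathbb C$ and $\nu(x_1)=1$, one has $\mathbf e_1=1$, and $\mathbf m_2$, $\mathbf s_2$ are the multiplicity and the self-interaction relative to $L=Z(x_1)$. We recover the three identities of [GGP, Section 8].

Measuring differentials by bounded derivations is the idea behind Temkin's Kähler seminorm [T]. This seminorm was identified with the log-discrepancy by Mauri, Mazzon and Stevenson [MMS], and related computations in one variable appear in [M]. Theorem 8.1 splits it along an arbitrary sequence of coordinate projections. In particular, the sum of the exponents is independent of the coordinates. This extends the formula for the change of exponent in the inversion theorem of [GGP].

**Corollary 8.2.** *Let $D$ be the divisor of a tower $f$ and let $\nu\in\mathcal V$ be a valuation. Then*
$$\mathbf l(\nu)\ \ge\ \mathbf l(\pi_D(\nu))=\sum_{j=1}^n\ \max_{1\le m\le d_j}\frac{\nu(f_j)-\nu(\partial_j^mf_j)}{m},$$
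*with equality if and only if $\nu\in\Theta(D)$. If $g\in\mathcal M$ and $Z(g)\subset D$, the log canonical threshold of $g$ is the infimum of $\sum_j\mathbf e_j(\theta)/\theta(g)$ over the valuations $\theta\in\Theta(D)$.*

*Proof.* By Theorems 8.1 and 6.1 (3), the two sides are $\sum\mathbf e_j(\nu)$ and the finite number $\sum\epsilon_j(\nu)$, which is given by (3.1). They are equal exactly when $\epsilon_j(\nu)=\mathbf e_j(\nu)$ for all $j$. The threshold is the infimum of $\mathbf l(\nu)/\nu(g)$ over the valuations $\nu\in\mathcal V$, and $\pi_D$ preserves $\nu(g)$. ∎

In dimension two, $\mathbf s_1\mathbf s_2$ is also the inverse of the **volume** [FJ, Section 3.3]. In general, the volume is defined by
$$\operatorname{vol}(\nu)=\limsup_{t\to\infty}\frac{n!}{t^n}\dim_k\mathcal O/\{g:\nu(g)\ge t\}.$$
One inequality survives in all dimensions. It refines the bound $\operatorname{vol}\ge n^n/\mathbf l^n$, which follows from [dFEM], and it is proved similarly, by passing to leading monomials.

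**Proposition 8.3.** *For every $\nu\in\mathcal V$ and every coordinate system,*
$$\operatorname{vol}(\nu)\ \ge\ \frac1{\mathbf s_1(\nu)\cdots\mathbf s_n(\nu)}\ \ge\ \frac{n^n}{\mathbf l(\nu)^n}.$$

*Proof.* The second inequality follows from $\mathbf s_j\le\mathbf e_j$, Theorem 8.1 and the inequality of arithmetic and geometric means.

For the first one, assume that the $\mathbf s_j(\nu)$ are finite. Order the monomials lexicographically, with $x_n>\dots>x_1$. If a nonzero polynomial $g$ has leading monomial $x^\beta$, then $\nu(g)\le\sum\beta_j\mathbf s_j(\nu)$. This follows by induction on $n$, after dividing $g$ by its leading coefficient in $x_n$. Hence the monomials $x^\beta$ with $\sum\beta_j\mathbf s_j(\nu)<t$ are linearly independent modulo $\{g:\nu(g)\ge t\}$. Their number is asymptotic to $t^n/(n!\prod\mathbf s_j(\nu))$. ∎

**Example 8.4.** For $n=3$, the numbers $\mathbf e_j,\mathbf m_j,\mathbf s_j$ do not determine the volume. Let $\nu$ be monomial in the coordinates $(x_1,\,x_3,\,x_2-x_1x_3)$, with weights $(1,1,4)$. Then $\mathbf l(\nu)=6$ and $\operatorname{vol}(\nu)=1/4$.

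Work now in the coordinates $(x_1,x_2,x_3)$. The restriction $\nu_2$ is monomial with weights $(1,2)$, so Theorem 8.1 gives $\mathbf e_3(\nu)=3=\nu(x_3-x_2/x_1)$. By Proposition 3.2, $\mathbf e_j(\nu)=\mathbf s_j(\nu)=j$ and $\mathbf m_j(\nu)=1$ for $j=1,2,3$. The monomial valuation of weights $(1,2,3)$ has the same nine invariants, but its volume is $1/6$.
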